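# Pointwise multipliers of Besov spaces of arbitrary smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the pointwise multipliers of $B^s_{p,q}(\mathbb R^d)$ for all $s\in\mathbb R$ and $1\le p,q\le\infty$, and for all $0<p,q\le\infty$ when $s>d(1/p-1)_+$. The criterion is a testing condition on dyadic cubes, with weights that depend only on the scale. At $s=0$ it includes a cancellation condition. We also show that for $s<d/p$ the problem contains the boundedness problem for arbitrary nonnegative matrices on $\ell^{q/p}$, and that the natural capacity criterion fails for $q>p$.

## 1. Introduction

Fix a real radial $\varphi\in C_c^\infty(\mathbb R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. Put $S_j=\varphi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. For a sequence of functions write
$$[\![F_j]\!]=\big\|(2^{js}\|F_j\|_p)_{j\ge0}\big\|_{\ell^q}.$$
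The space $B=B^s_{p,q}(\mathbb R^d)$ has quasi-norm $\|g\|_B=[\![\Delta_jg]\!]$. For $f\in\mathcal S'$ put $f_j=\Delta_jf$ and
$$\|f\|_M=\|f\|_{M(B)}=\sup\{\|fg\|_B:\ g\in\mathcal S,\ \|g\|_B\le1\}.$$
Lemma 5 shows that this gives the usual multiplier space, even when $\mathcal S$ is not dense in $B$. Let $s_p=d(1/p-1)_+$.

### 1.1 Previous results

Peetre [Pe, p. 151] asked for a description of $M(B^s_{p,q})$ when $s>d/p$. The following cases of the general problem are known.

- **$s>d/p$.** Strichartz [St] treated $p=q=2$, and Peetre treated $p=q\ge1$. Nguyen and Sickel [NS] settled all $p,q$, and also $s=d/p$ with $q\le p\le1$.
- **$p=q$.** For $s>s_p$, see Maz'ya–Shaposhnikova [MS], Netrusov [Ne] and Sickel [Si]. For $p=q\le1$ and all $s$, see Y. Li, Sickel, Yang and Yuan [L2].
- **Endpoints.** Netrusov [Ne] treated $p\le1$, $q=\infty$, $s>s_p$. Koch and Sickel [KoS] treated $B^0_{\infty,1}$ and $B^0_{\infty,\infty}$. The spaces $B^s_{1,\infty}$ and $B^s_{\infty,1}$ are treated in [L1, L3].

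To my knowledge, no characterization was known for $1<p<\infty$, $q\ne p$, $0\le s<d/p$. The case of $B^0_{p,\infty}$ with $1<p<\infty$ is stated as an open problem in [L3].

In related recent work, Hu and Zhou [HZ] characterized the Carleson measures of the Dirichlet-type space $\mathcal D^p_{p-1}$ for $p>2$. This space is the holomorphic analogue of $B^0_{p,p}$. The case $u\equiv1$, $p>2$ of Proposition 14 below is a real-variable counterpart of that problem.

### 1.2 The criterion

For $k\ge0$ let $\mathcal D_k$ be the family of dyadic cubes $R=x_R+2^{-k}[0,1)^d$. The letters $P,Q,R$ denote cubes in $\bigcup_{k\ge0}\mathcal D_k$.

Let $p<\infty$ and let $u,v$ be positive sequences. For $R\in\mathcal D_k$ put
$$\sigma(R)=u_k2^{ksp}|R|,\qquad \mu(R)=\sum_{j\ge k}v_j2^{jsp}\int_R|f_j|^p .$$
Define
$$T_t=\sup_P\frac{\mu(P)}{\sigma(P)}\quad(t\le1),\qquad 
T_t=\sup_P\Big(\frac1{\mu(P)}\sum_{R\subseteq P}\mu(R)^{t'}\sigma(R)^{1-t'}\Big)^{t-1}\quad(t>1).$$
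Here $0/0=0$, and $T_t=\infty$ if some $\mu(P)$ is infinite.

For $s=0$ we need one more quantity. Let $\Psi$ consist of the $2^d-1$ generators of a real compactly supported $C^2$ Daubechies wavelet basis, together with a real function $\psi^\circ\in C_c^\infty$ that has mean zero and equals $1$ on $[0,1]^d$. Put $\Psi_k=\Psi$ for $k\ge1$, and let $\Psi_0$ contain the scaling function in addition.

Write $\psi_R(x)=\psi(2^k(x-x_R))$. Fix an odd integer $L$ such that every $\psi_R$ is supported in the concentric half-open dilate $R^*=LR$. For $R\in\mathcal D_k$ put
$$\mu(R^*)=\sum_{j\ge k}v_j\int_{R^*}|f_j|^p,\qquad 
\nu(R)=\sum_{\psi\in\Psi_k}\Big|\sum_{j\ge k}v_j\int|f_j|^p\psi_R\Big| .$$
Let $D=0$ if $p=1$, and for $p>1$ let
$$D=\sup_P\Big(\frac1{\mu(P^*)}\sum_{R^*\subseteq P^*}\nu(R)^{p'}\sigma(R)^{1-p'}\Big)^{p-1}.$$

Now set
$$T(u,v)=T_p\quad(s>0),\qquad T(u,v)=T_{p/2}+D\quad(s=0).$$
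For $q\ne p$, let $\mathcal W$ be the set of positive sequences $w$ with $\sum_jw_j^{q/(q-p)}\le1$. The exponent is $1$ if $q=\infty$ and is negative if $q<p$. For $q=p$, let $\mathcal W$ contain only the constant sequence $1$. Define
$$N^s_{p,q}(f)^p=\begin{cases}\displaystyle\sup_{v\in\mathcal W}\ \inf_{u\in\mathcal W}T(u,v),&q\ge p,\\[2mm] \displaystyle\sup_{u\in\mathcal W}\ \inf_{v\in\mathcal W}T(u,v),&q<p.\end{cases}$$
For $p=\infty$ define
$$N^s_{\infty,q}(f)=\|f\|_{B^s_{\infty,q}}\quad(s>0),\qquad 
N^0_{\infty,q}(f)=\sup_{n\ge0}\,(1+n)^{1/q'}\big\|(\|f_j\|_\infty)_{j\ge n}\big\|_{\ell^q}.$$

### 1.3 Results

**Theorem 1.** *Let $1\le p,q\le\infty$ and $s\in\mathbb R$. For every $f\in\mathcal S'$,*
$$\|f\|_{M(B^s_{p,q})}\approx\|f\|_\infty+\begin{cases}N^s_{p,q}(f),&s>0,\\ N^0_{p,q}(f)+N^0_{p',q'}(f),&s=0,\\ N^{-s}_{p',q'}(f),&s<0.\end{cases}$$

**Theorem 2.** *Let $0<p,q\le\infty$ and $s>s_p$. Then $\|f\|_M\approx\|f\|_\infty+N^s_{p,q}(f)$, except possibly when $s=d/p$ and $p<\min(1,q)$. In that case the equivalence holds with $N^s_{p,q}(f)$ replaced by*
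$$\sup\Big\{[\![f_j\textstyle\sum_{k\le j}c_k1_{R_k}]\!]:\ R_k\in\mathcal D_k,\ c_k\ge0,\ \|c\|_{\ell^q}\le1\Big\}.$$

The remaining range, where $\min(p,q)<1$ and $s\le s_p$, is not treated here.

In several cases the criterion simplifies. For $R\in\mathcal D_k$ let
$$m_j(R)=2^{(j-k)sp}\,|R|^{-1}\int_R|f_j|^p\quad(j\ge k),\qquad m_j(R)=0\quad(j<k).$$

**Corollary 3.**

(a) *Let $p\le\min(1,q)$, and let $s>s_p$ or $(s,p)=(0,1)$. Then $N^s_{p,q}(f)^p$ is the supremum, over all choices $R_k\in\mathcal D_k$, of the norm of the matrix $(m_j(R_k))_{j,k}$ on $\ell^{q/p}$.*

(b) *Let $q\le\min(1,p)$, $p<\infty$ and $s>s_p$. With $\lambda$ ranging over the probability vectors on $\mathcal D_k$,*
$$N^s_{p,q}(f)^p\approx\sup_k\sup_\lambda\Big\|\Big(\sum_{R\in\mathcal D_k}\lambda_Rm_j(R)\Big)_j\Big\|_{\ell^{q/p}}.$$

(c) *Let $2<p<\infty$, and form $\mu,\nu$ with $s=0$ and $v\equiv1$. Then $f\in M(B^0_{p,p})=M(B^0_{p',p'})$ if and only if $f\in L^\infty$ and, uniformly in $k$ and $P\in\mathcal D_k$,*
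$$\sum_{j\ge k}\int_P|f_j|^{p'}\lesssim|P|,\qquad
\sum_{R\subseteq P}|R|\Big(\frac{\mu(R)}{|R|}\Big)^{\frac p{p-2}}\lesssim\mu(P),\qquad
\sum_{R^*\subseteq P^*}|R|\Big(\frac{\nu(R)}{|R|}\Big)^{p'}\lesssim\mu(P^*).$$

The next theorem explains the presence of auxiliary sequences. The multiplier problem contains the boundedness problem for nonnegative matrices, where the classical criterion, Schur's test, already involves such a sequence.

**Theorem 4.** *Let $s_p<s<d/p$. For every finite nonnegative matrix $\Gamma$ there is $f\in\mathcal S$ such that, for every $q$,*
$$\|f\|^p_{M(B^s_{p,q})}\approx\|\Gamma\|_{\ell^{q/p}\to\ell^{q/p}},$$
*with constants independent of $\Gamma$ and its size. Moreover:*

(a) *None of the spaces $M(B^s_{p,q})$, $p\le q\le\infty$, contains another.*

(b) *For compact $E$ let $\operatorname{cap}E=\inf\{\|g\|_B^p:g\in\mathcal S,\ g\ge1\text{ on }E\}$. If $q>p$, then $\|f\|_M^p$ is not bounded by any constant multiple of*
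$$\|f\|_\infty^p+\sup_E\frac{[\![f_j1_E]\!]^p}{\operatorname{cap}E}.$$

**Sources of the method.** The condition $T_t<\infty$ is the testing condition of Kerman–Sawyer [KeS] and Arcozzi–Rochberg–Sawyer [ARS]. The passage to weights follows Maurey's factorization method [Ma]. Stopping at the heights $2^n$ goes back to Maz'ya's proof of the capacitary inequality. Martingales adapted to the measure are used as in Nazarov–Treil–Volberg [NTV]. Lemma 13 is in the spirit of the dimension reduction of Kallenberg–Sztencel [KaS].

## 2. Preliminaries

We use the following standard facts. For (F1)–(F3) see [T1, RS, BCD], and for (F4) see [NTV].

**(F1)** Suppose $F$ has spectrum in $\{|\xi|\le C2^n\}$. Then $\|F\|_\infty\lesssim2^{nd/p}\|F\|_p$ and $\|\Delta_jF\|_p\lesssim2^{(n-j)_+s_p}\|F\|_p$. For $\kappa>d/p$, the Peetre maximal function $F^\#(x)=\sup_y|F(y)|(1+2^n|x-y|)^{-\kappa}$ satisfies $\|F^\#\|_p\lesssim\|F\|_p$.

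**(F2)** If $F_j$ has spectrum in $\{|\xi|\le C2^j\}$ and $s>s_p$, then $\|\sum F_j\|_B\lesssim[\![F_j]\!]$. This holds for every $s$ if, for $j\ge1$, the spectra also avoid $\{|\xi|<2^j/C\}$.

**(F3)** The quasi-norm of $B$ is lower semicontinuous under convergence in $\mathcal S'$ (the Fatou property). A smooth function with bounded derivatives multiplies $B$, with norm controlled by finitely many of their bounds. If $s>s_p$, then $B\subset L^{\max(1,p)}$. If $p,q\ge1$, then
$$\|F\|_B\approx\sup\{|\langle F,h\rangle|:h\in\mathcal S,\ \|h\|_{B^{-s}_{p',q'}}\le1\}.$$

**(F4)** (Dyadic Carleson embedding.) Let $E$ range over a forest of sets of finite $\mu$-measure, any two of which are nested or disjoint. Let $\lambda_E\ge0$, with $\lambda_E=0$ on null sets, and let $1<r<\infty$. Write $\langle h\rangle_E$ for the $\mu$-average. The best constant in $\sum\lambda_E|\langle h\rangle_E|^r\le C\int|h|^rd\mu$ is comparable to $\sup_E\mu(E)^{-1}\sum_{E'\subseteq E}\lambda_{E'}$.

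By (F3), for $p,q\ge1$,
$$\|f\|_{M(B^s_{p,q})}\approx\|f\|_{M(B^{-s}_{p',q'})}.\tag{1}$$
Thus the case $s<0$ of Theorem 1 follows from the case $s>0$.

**Lemma 5.** *In the ranges of Theorems 1 and 2, suppose $\|f\|_M<\infty$. Then $\|f\|_\infty\lesssim\|f\|_M$. For every $g\in B$ the product $fg=\lim_nS_nf\,S_ng$ exists in $\mathcal S'$, and $\|fg\|_B\lesssim\|f\|_M\|g\|_B$. It is the pointwise product if $g\in L^r$ for some $1\le r\le\infty$.*

*Proof.* Take $0\ne\chi\in\mathcal S$ with spectrum in $\{3/4\le|\xi|\le1\}$, and put $h=\chi(2^k(\cdot-z))$. By (F1),
$$2^{kd}|\langle f,|h|^2\rangle|\lesssim\|\Delta_k(fh)\|_\infty\lesssim2^{k(d/p-s)}\|fh\|_B\lesssim\|f\|_M .$$
Letting $k\to\infty$ gives the $L^\infty$ bound.

Take $\phi\in C_c^\infty$ with $\phi(0)=1$. Testing on $\phi(\varepsilon\,\cdot)S_ng$ and letting $\varepsilon\to0$ gives $\|fS_ng\|_B\lesssim\|f\|_M\|g\|_B$. If $g\in L^r$, both $fS_ng$ and $S_nf\,S_ng$ converge to the pointwise product. This settles $s>s_p$.

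Let $p,q\ge1$. Translation invariance gives $\|S_nf\|_M\lesssim\|f\|_M$, so the maps $g\mapsto S_nf\,S_ng$ are uniformly bounded on $B$. Only convergence remains to be checked. For $q<\infty$ it follows from the density of band-limited $L^p$ functions. For $q=\infty$ and $h\in\mathcal S$, write
$$\langle S_nf\,S_ng,h\rangle=\langle g,S_n(hS_nf)\rangle .$$
By (1) and continuity of translations in $B^{-s}_{p',1}$, the map $y\mapsto h\,f(\cdot-y)$ is bounded and continuous into that space. Hence $S_n(hS_nf)\to hf$ there. ∎

From now on $f\in L^\infty$.

A *step sequence* is a sequence $a_k=\sum_{R\in\mathcal D_k}a_R1_R$, where $a_R\ge0$ and only finitely many $a_R$ are nonzero. For $0<t\le\infty$ let $H_t$ be the best constant in
$$[\![f_j(\textstyle\sum_{k\le j}a_k^t)^{1/t}]\!]\le H_t[\![a_k]\!].$$
By monotone convergence, the inequality extends to infinite families $(a_R)$.

We need smooth majorants of step sequences. Fix $\kappa>d/\min(1,p)$. Let $\eta$ be the convolution of $(1+|x|)^{-\kappa}$ with a nonnegative Schwartz function with spectrum in $\{|\xi|\le1/4\}$, normalized so that $\eta\ge1$ on $[0,1]^d$. Then $|\nabla\eta|\lesssim\eta\approx(1+|x|)^{-\kappa}$. The function
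$$\tilde a_k(x)=\sum_{R\in\mathcal D_k}a_R\,\eta(2^k(x-x_R))$$
has spectrum in $\{|\xi|\le2^{k-2}\}$. For all $x,y$,
$$a_k\le\tilde a_k,\qquad\|\tilde a_k\|_p\lesssim\|a_k\|_p,\qquad|\nabla\tilde a_k(x)|\lesssim2^k(1+2^k|x-y|)^\kappa\,\tilde a_k(y).\tag{2}$$

## 3. Three discrete lemmas

In this section $p<\infty$ and $\theta=q/p$.

**Lemma 6.** *If $q\le p$ or $s\ne d/p$, then $H_p\lesssim H_\infty$.*

*Proof.* Put $b_R=a_R^p$, $\alpha=d-sp$, and
$$x_k(b)=2^{-k\alpha}\sum_{R\in\mathcal D_k}b_R,\qquad I(R)=\sum_{P\supseteq R}b_P .$$
Then $[\![a_k]\!]^p=\|x(b)\|_\theta$. To prove the inequality for $b$, it suffices to find $b'$ with
$$I(R)\le2\max_{P\supseteq R}b'_P\ \text{ for all }R,\qquad\|x(b')\|_\theta\lesssim\|x(b)\|_\theta.\tag{3}$$

*Case $\theta\le1$.* Choose $\tau$ uniformly in $[0,1)$. Put $b'_R=I(R)$ if the interval $(I(R)-b_R,I(R)]$ meets $2^{\mathbb Z+\tau}$, and $b'_R=0$ otherwise.

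If $I(R)>0$, let $\lambda$ be the largest point of $2^{\mathbb Z+\tau}$ not exceeding $I(R)$. The largest $P\supseteq R$ with $I(P)\ge\lambda$ has $b'_P\ge\lambda>I(R)/2$. This is the first part of (3).

For $b_R>0$, the probability that $b'_R\ne0$ is
$$\min\Big(1,\log_2\frac{I(R)}{I(R)-b_R}\Big)\lesssim\frac{b_R}{I(R)}.$$
Thus $\mathbb Eb'_R\lesssim b_R$. Jensen's inequality gives $\mathbb E\|x(b')\|_\theta^\theta\lesssim\|x(b)\|_\theta^\theta$, so (3) holds for some $\tau$.

*Case $\theta>1$, $\alpha>0$.* The quantity $[\![f_j(\sum_{k\le j}a_k^p)^{1/p}]\!]^p$ is convex in $b$. Every $b$ is a convex combination of families with the same $x(b)$ and with at most one nonzero entry on each level. So we may assume $b$ has this form. Put $b'_R=I(R)$ if $b_R>0$, and $b'_R=0$ otherwise. Then $x_k(b')\le\sum_{l\le k}2^{-(k-l)\alpha}x_l(b)$, and (3) follows.

*Case $\alpha<0$.* Put $b'_P=\sum_{R\subseteq P}b_R$ for $P\in\mathcal D_0$, and $b'=0$ on the other levels. Then $x_0(b')=\sum_k2^{k\alpha}x_k(b)\lesssim\|x(b)\|_\theta$, and (3) holds. ∎

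Let $\mathcal E$ be a set of pairs $(x,y)$ of nonnegative sequences, with $x$ finitely supported. Assume $\mathcal E$ is closed under multiplication by nonnegative scalars, and let $\mathcal C$ be the cone of finite sums of its elements. Let $\Lambda$ and $C(u,v)$ be the best constants in
$$\|y\|_\theta\le\Lambda\|x\|_\theta\ \text{ on }\mathcal C,\qquad\langle v,y\rangle\le C(u,v)\langle u,x\rangle\ \text{ on }\mathcal E.$$
The second inequality extends to $\mathcal C$ by linearity.

**Lemma 7.** *With $u,v$ ranging over $\mathcal W$,*
$$\Lambda\approx\sup_v\inf_uC(u,v)\quad(\theta\ge1),\qquad\Lambda\approx\sup_u\inf_vC(u,v)\quad(\theta<1).$$

*Proof.* The case $\theta=1$ is immediate. For $\theta>1$ we have $\|y\|_\theta=\sup_{v\in\mathcal W}\langle v,y\rangle$. For $\theta<1$ we have $\|y\|_\theta\le\inf_{v\in\mathcal W}\langle v,y\rangle$, with equality for finitely supported $y$. These facts bound $\Lambda$ by the right-hand sides. For the converse, fix a finite $\Lambda_1>\Lambda$.

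Let $\theta>1$ and $v\in\mathcal W$. For finitely supported $z\ge0$ put
$$\Phi(z)=\sup\{\langle v,y\rangle:(x,y)\in\mathcal C,\ x\le z\}.$$
This functional is nonnegative, positively homogeneous and superadditive, and $\Phi(z)\le\Lambda_1\|z\|_\theta$. The Hahn–Banach sandwich theorem gives $u\ge0$ with $\|u\|_{\theta'}\le1$ and $\Phi(z)\le\Lambda_1\langle u,z\rangle$. Averaging $u$ with any element of $\mathcal W$ makes it positive and gives $C(u,v)\le2\Lambda_1$.

Let $\theta<1$ and $u\in\mathcal W$. The set $Y=\{y:(x,y)\in\mathcal C,\ \langle u,x\rangle\le1\}$ is convex, and $\|y\|_\theta\le\Lambda_1$ on it. Fix a positive sequence $y^0$ with $\|y^0\|_\theta=\Lambda_1$. Project $Y+y^0$ onto the coordinates $j\le n$, and let $z$ maximize $\sum_{j\le n}z_j^\theta$ on the closure of the projection. Put $v_j^{(n)}=(z_j/\|z\|_\theta)^{\theta-1}$. Then $\sum_{j\le n}(v_j^{(n)})^{\theta/(\theta-1)}=1$. The first-order condition at $z$ gives
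$$\sum_{j\le n}v_j^{(n)}(y_j+y_j^0)\le\|z\|_\theta\le2^{1/\theta}\Lambda_1\qquad(y\in Y).$$
In particular $1\le v_j^{(n)}\le2^{1/\theta}\Lambda_1/y_j^0$. By Fatou's lemma, a coordinatewise subsequential limit $v$ lies in $\mathcal W$ and satisfies $C(u,v)\le2^{1/\theta}\Lambda_1$. ∎

Regard $\mu$ as the measure on $\Omega=\mathbb R^d\times\mathbb N_0$ that equals $v_j2^{jsp}|f_j|^pdx$ on the $j$-th copy of $\mathbb R^d$. For $R\in\mathcal D_k$, the number $\mu(R)$ is then the measure of the box $\widehat R=R\times\{j\ge k\}$.

**Lemma 8** (cf. [KeS, ARS]). *For $0<t<\infty$, the best constant in*
$$\int\Big(\sum_Rb_R1_{\widehat R}\Big)^td\mu\le C\sum_Rb_R^t\sigma(R)\qquad(b_R\ge0)$$
*is comparable to $T_t$.*

*Proof.* Testing on one cube gives $\mu(R)\le C\sigma(R)$. For $t\le1$ this is sufficient, by subadditivity of $x^t$. For $t>1$ the dual inequality is
$$\sum_R\sigma(R)^{1-t'}\mu(R)^{t'}|\langle h\rangle_{\widehat R}|^{t'}\le C^{1/(t-1)}\int|h|^{t'}d\mu ,$$
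and (F4) applies. ∎

## 4. Positive smoothness

**Proposition 9.** *If $0<p,q\le\infty$ and $s>s_p$, then $\|f\|_M\approx\|f\|_\infty+H_1$.*

*Proof.* For $g\in\mathcal S$ write
$$fg=\sum_jf_jS_jg+\sum_kS_{k-1}f\,\Delta_kg.$$
Put $a_R=\sup_R|\Delta_kg|$ for $R\in\mathcal D_k$. Then $|S_jg|\le\sum_{k\le j}a_k$, and $[\![a_k]\!]\lesssim\|g\|_B$ by (F1). Now (F2) gives $\|f\|_M\lesssim\|f\|_\infty+H_1$.

Conversely, let $\|f\|_M=1$ and let $a$ be a step sequence. Put $g=\sum_k\tilde a_k$, so that $\|g\|_B\lesssim[\![a_k]\!]$ by (F2). For an integer $n\ge3$ to be chosen, set
$$U_j=\sum_{k\le j-n}\tilde a_k,\qquad\tilde f_j=\sum_{|i-j|\le2}f_i.$$
The locations of the spectra give $\Delta_j(fU_j)=\Delta_j(\tilde f_jU_j)$ and $f_j=\Delta_j\tilde f_j$. By (2),
$$|U_j(x)-U_j(y)|\lesssim2^{-n}(1+2^j|x-y|)^{\kappa+1}U_j(y).$$
Integrating against the kernel of $\Delta_j$, we obtain
$$|\Delta_j(fU_j)-f_jU_j|\lesssim2^{-n}(\tilde f_jU_j)^\#,$$
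where the maximal function is taken at frequency $2^j$. Since $0\le U_j\le g$, the numbers $X_j=\|f_jg\|_p$ satisfy
$$X_j\le CY_j+C2^{-n}\max_{|i-j|\le2}X_i,\qquad Y_j=\|\Delta_j(fU_j)\|_p+\|g-U_j\|_p,\tag{4}$$
with $C$ independent of $n$.

Fix $\rho>s$ and put $Z_j=\sup_i2^{-\rho|i-j|}X_i$. This is finite because $X_i\lesssim\|g\|_p$. By (4),
$$Z_j\le C\sup_i2^{-\rho|i-j|}Y_i+C2^{2\rho-n}Z_j.$$
Fix $n$ so large that the last term can be absorbed. Since $X_j\le Z_j$, it follows that $\|(2^{js}X_j)\|_{\ell^q}\lesssim\|(2^{js}Y_j)\|_{\ell^q}$.

To estimate $Y_j$, write $fU_j=fg-\sum_{k>j-n}f\tilde a_k$. For $k>j-n$ we have $\Delta_j(f\tilde a_k)=\Delta_j(\tilde a_kS_{k+n+1}f)$, so (F1) gives
$$\|\Delta_j(f\tilde a_k)\|_p+\|\tilde a_k\|_p\lesssim2^{(k-j)s_p}\|a_k\|_p .$$
Because $s>s_p$, summing geometric series gives
$$\|(2^{js}Y_j)\|_{\ell^q}\lesssim\|fg\|_B+[\![a_k]\!]\lesssim[\![a_k]\!].$$
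Finally $g\ge\sum_ka_k$, so $H_1\lesssim1$. Lemma 5 bounds $\|f\|_\infty$. ∎

**Proof of Theorem 2, and of Theorem 1 for $s\ne0$.** Let $p=\infty$. Since $\sum_k\|a_k\|_\infty\lesssim[\![a_k]\!]$, we have $H_1\lesssim\|f\|_B$. Letting $a_0\uparrow1$ gives the converse.

Let $p<\infty$ and $t=\min(1,p)$. Apply Lemma 7 to the pairs
$$x_k=2^{ksp}\|a_k\|_p^p,\qquad y_j=2^{jsp}\big\|f_j(\textstyle\sum_{k\le j}a_k^t)^{1/t}\big\|_p^p,$$
where $a$ ranges over step sequences. Given finitely many step sequences $a^{(n)}$, put $a_k=(\sum_n(a_k^{(n)})^p)^{1/p}$. Then $x(a)=\sum_nx(a^{(n)})$. Also $\sum_ny(a^{(n)})\le y(a)$, by Minkowski's inequality in $\ell^{p/t}$. Hence $\Lambda=H_t^p$.

Lemma 8 gives $C(u,v)\approx T_p$. For $p<1$ it is applied with exponent $1$ to $b_R=a_R^p$. Therefore
$$H_t\approx N^s_{p,q}(f).\tag{5}$$
If $p\ge1$, Proposition 9 finishes the proof. If $p<1$, then $H_\infty\le H_1\le H_p$, and Lemma 6 finishes the proof unless $s=d/p$ and $q>p$.

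In that last case, $[\![f_j\sum_{k\le j}a_k]\!]^p$ is convex in $b=a^p$, because $(\sum_kb_k^{1/p})^p$ is a norm and $q/p>1$. As in Lemma 6, it suffices to test on sequences $a_k=c_k1_{R_k}$. For these, $[\![a_k]\!]=\|c\|_{\ell^q}$. ∎

## 5. Smoothness zero

In this section $s=0$ and $1\le p,q\le\infty$. There are two new difficulties. Multiplication by $f$ is, up to a bounded operator, the sum of a paraproduct and its transpose, and these might cancel. Also, the paraproduct cannot simply be replaced by the positive operator of Section 4.

### 5.1 Notation and sufficiency

For a finite family of real coefficients $c_{R,\psi}$, with $R\in\mathcal D_k$ and $\psi\in\Psi_k$, put
$$g_k=\sum_{R\in\mathcal D_k}\sum_{\psi\in\Psi_k}c_{R,\psi}\psi_R,\qquad G_j=\sum_{k\le j}g_k,\qquad G_j^*=\max_{k\le j}|G_k|,\qquad a_R=\sum_\psi|c_{R,\psi}|.$$
Let $g=\sum_kg_k$ and $G_{-1}=0$. Smoothness, and mean zero for $k\ge1$, give
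$$\|g_k-S_jg_k\|_p\lesssim2^{k-j}\|a_k\|_p\quad(k\le j),\qquad\|S_jg_k\|_p\lesssim2^{j-k}\|a_k\|_p\quad(k>j).$$
Consequently
$$[\![S_jg-G_j]\!]+\|g\|_B\lesssim[\![a_k]\!].\tag{6}$$
This also holds for infinite families. Conversely, the wavelet expansion represents every real $g\in B$ in this form with $[\![a_k]\!]\lesssim\|g\|_B$ [T2, Theorem 1.20].

Let $\Pi_{p,q}$ and $\Pi'_{p,q}$ be the best constants in
$$[\![f_jS_jg]\!]\le\Pi_{p,q}\|g\|_B\quad(g\in B),\qquad[\![f_jG_j]\!]\le\Pi'_{p,q}[\![a_k]\!].$$
The second inequality extends to infinite families by Fatou's lemma. Thus
$$\|f\|_\infty+\Pi_{p,q}\approx\|f\|_\infty+\Pi'_{p,q}.\tag{7}$$

**Lemma 10.** $\|f\|_M\lesssim\|f\|_\infty+\Pi_{p,q}+\Pi_{p',q'}$.

*Proof.* For $g\in\mathcal S$ write
$$fg=\sum_kS_{k-4}f\,\Delta_kg+\sum_jf_jS_{j-4}g+\sum_jf_j\,(S_{j+3}-S_{j-4})g .$$
By (F2), the first two sums have norm $\lesssim(\|f\|_\infty+\Pi_{p,q})\|g\|_B$. The $j$-th term of the third sum has spectrum in $\{|\xi|\le2^{j+4}\}$. Its pairing with $h\in\mathcal S$ is therefore at most
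$$\|(S_{j+3}-S_{j-4})g\|_p\,\|f_jS_{j+4}h\|_{p'}.$$
The sum of these bounds is $\lesssim\|g\|_B(\|f\|_\infty+\Pi_{p',q'})\|h\|_{B^0_{p',q'}}$. Apply (F3). ∎

We record three elementary tools.

*Grids.* Write $R^*=2^{-k}(m+[0,L)^d)$ with $m\in\mathbb Z^d$. For $\gamma\in(\mathbb Z/L\mathbb Z)^d$, assign $R$ to the grid $\mathcal G_\gamma$ if $m\equiv2^k\gamma\pmod L$. Since $L$ is odd, each $R$ belongs to exactly one grid. Within a grid, the cubes $R^*$ of level $k$ partition $\mathbb R^d$, and bisecting them gives those of level $k+1$. This is the familiar one-third trick.

*Local majorants.* For $Q\in\mathcal D_k$, let $A_Q$ be the sum of the $a_R$ with $R\in\mathcal D_k$ and $|x_R-x_Q|_\infty\le4L2^{-k}$. The step sequence $A$ satisfies $\|A_k\|_p\lesssim\|a_k\|_p$. Put $e_k=\sum_{l\le k}2^{l-k}A_l$. Then $[\![e_k]\!]\lesssim[\![a_k]\!]$, and
$$\sum_{R\in\mathcal D_k,\,\psi}|c_{R,\psi}\psi_R(x)|\lesssim A_k(x),\qquad|G_k(x)-G_k(y)|\lesssim e_k(x)\ \text{ if }|x-y|_\infty\le2L2^{-k}.\tag{8}$$

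*Commutators.* Let $V_j$ be convolution with $2^{jd}V(2^j\cdot)$, where $V\in\mathcal S$. For Lipschitz $w$, Minkowski's inequality gives
$$\|V_j(Fw)-wV_jF\|_p\lesssim2^{-j}\|F\|_\infty\|\nabla w\|_p.\tag{9}$$
Fix $K\in C_c^\infty(\{|x|<1\})$ with mean zero and $\widehat K\ne0$ on $\{1/2\le|\xi|\le3/2\}$. The Laplacian of a narrow bump will do. Since $\|K_j\Delta_iF\|_p\lesssim2^{-|i-j|}\|\Delta_iF\|_p$, we have $[\![K_jF]\!]\lesssim\|F\|_B$. Also $\Delta_j=V_jK_j$ for $j\ge1$, with a fixed $V\in\mathcal S$.

### 5.2 Separating the paraproduct from its transpose

**Lemma 11.** *We have $H_2\lesssim\|f\|_M$. The same holds with $f_j$ replaced by $K_jf$ in the definition of $H_2$.*

*Proof.* Given a step sequence $a$, put $h_k=e^{i2^kx_1}\tilde a_k$. Then $|h_k|\ge a_k$ and $\|\nabla h_k\|_p\lesssim2^k\|a_k\|_p$. By (F2), $\|\sum\pm h_k\|_B\lesssim[\![a_k]\!]$ for all signs. Khintchine's and Minkowski's inequalities give
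$$[\![(\textstyle\sum_k|\Delta_j(fh_k)|^2)^{1/2}]\!]\lesssim\mathbb E\|f\sum\pm h_k\|_B\lesssim\|f\|_M[\![a_k]\!].$$
Discard the terms with $k>j$. By (9), replacing $\Delta_j(fh_k)$ by $f_jh_k$ in the remaining terms costs at most $C\|f\|_\infty\sum_{k\le j}2^{k-j}\|a_k\|_p$ in $L^p$. This proves the first assertion. The same argument applies to $K_j$. ∎

**Proposition 12.** $[\![f_jG_j^*]\!]\lesssim\|f\|_M[\![a_k]\!]$.

*Proof.* We may assume that the coefficients are supported in one grid $\mathcal G$. Let $R_k(x)$ be the cube of $\mathcal G$ of level $k$ with $x\in R_k(x)^*$. For $R\in\mathcal G$ put
$$\lambda(R)=\max\{|G_l(x_P)|:\ l\ge0,\ P\in\mathcal G\cap\mathcal D_l,\ P^*\supseteq R^*\}.$$
Let $g^{<t}$ be the part of the expansion of $g$ with $\lambda(R)<t$. For $n\in\mathbb Z$ put $g^n=g^{<2^{n+1}}-g^{<2^n}$. These functions use disjoint sets of coefficients. So (6) gives $\|\sum_n\pm g^n\|_B\lesssim[\![a_k]\!]$ for all signs. Averaging over the signs,
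$$[\![\sup_n|K_j(fg^n)|]\!]\lesssim\|f\|_M[\![a_k]\!].\tag{10}$$

Fix $x$ and $j$. Put $\delta=C_0\max_{k\le j}A_k(x)$, with $C_0$ so large that both left-hand sides in (8) are at most $\delta$ for all $k\le j$. Suppose that $G_j^*(x)>48\delta$. Choose $n$ with $2^{n+2}\le G_j^*(x)<2^{n+3}$. Then $\delta<2^n/6$.

*Claim 1: $|g^n(x)|\ge G_j^*(x)/16$.* Let $t\in\{2^n,2^{n+1}\}$. The numbers $\lambda(R_k(x))$ are nondecreasing in $k$, and $\lambda(R_j(x))\ge G_j^*(x)-\delta\ge t$. Let $k\le j$ be the first index with $\lambda(R_k(x))\ge t$. Then $g^{<t}(x)=G_{k-1}(x)$ and $|G_k(x_{R_k(x)})|\ge t$. By (8) and the minimality of $k$,
$$t-2\delta\le|g^{<t}(x)|\le t+\delta .$$
Using both values of $t$, we get $|g^n(x)|\ge2^n-3\delta\ge2^{n-1}$. This proves the claim.

*Claim 2: $|g^n(y)-g^n(x)|\lesssim e_j(x)$ for $|y-x|<2^{-j}$.* Suppose $R\in\mathcal G$ has level greater than $j$ and $R^*$ contains a point $z$ of this ball. For every $k\le j$ we have $R^*\subset R_k(z)^*$ and $|x_{R_k(z)}-x|_\infty\le2L2^{-k}$. Hence
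$$\lambda(R)\ge G_j^*(x)-\delta\ge2^{n+1},$$
and $R$ does not occur in $g^n$. Thus only levels at most $j$ contribute to $g^n$ on the ball. The claim follows from (8), applied to the coefficients of $g^n$.

By Claim 2,
$$K_j(fg^n)(x)=g^n(x)K_jf(x)+O(\|f\|_\infty e_j(x)).$$
Combine this with Claim 1, and include the case $G_j^*(x)\le48\delta$. At every point we obtain
$$|K_jf|\,G_j^*\lesssim\sup_n|K_j(fg^n)|+\|f\|_\infty e_j+|K_jf|\max_{k\le j}A_k .$$
By (10) and Lemma 11, $[\![G_j^*K_jf]\!]\lesssim\|f\|_M[\![a_k]\!]$.

Finally, $G_j^*$ is Lipschitz and $|\nabla G_j^*|\le\sum_{k\le j}|\nabla g_k|$ almost everywhere. For $j\ge1$, the identity $f_j=V_jK_jf$ and (9) give
$$\|f_jG_j^*\|_p\lesssim\|G_j^*K_jf\|_p+\|f\|_\infty\sum_{k\le j}2^{k-j}\|a_k\|_p .$$
The term $j=0$ is at most $C\|f\|_\infty\|a_0\|_p$. ∎

### 5.3 A vector-valued extension

Let $p<\infty$. Let $\mathcal E$ consist of the pairs
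$$x_k=\|a_k\|_p^p,\qquad y_j=\|f_jG_j\|_p^p$$
arising from finite coefficient families. Define $\Lambda$ and $C(u,v)$ as in Lemma 7.

**Lemma 13.** $\Pi'_{p,q}\le\Lambda^{1/p}\lesssim\|f\|_M$.

*Proof.* The first inequality is immediate. A finite collection of coefficient families is one family $\vec c_{R,\psi}$ with values in a finite-dimensional real $\ell^p$ space. Define $\vec g_k$ and $\vec G_j$ as before. Define $A_k$ and $e_k$ from $a_R=\sum_\psi\|\vec c_{R,\psi}\|$. The estimates (8) remain true with norms in place of absolute values. We must prove
$$[\![f_j\|\vec G_j\|]\!]\lesssim\|f\|_M[\![a_k]\!],\tag{11}$$
with a constant independent of the dimension.

Let $t=\min(p,2)$. For $z\ne0$, let $J(z)=(\operatorname{sgn}z_n\,|z_n|^{p-1}\|z\|^{1-p})_n$ be its norming functional, and put $J(0)=0$. The standard estimate for the Mazur map gives
$$\|J(z)-J(z')\|_{p'}\lesssim\big(\|z-z'\|/\|z\|\big)^{t-1}.\tag{12}$$
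For $p=1$ this is trivial. For $1<p\le2$ it follows from Hölder continuity of $\operatorname{sgn}(r)|r|^{p-1}$. For $p>2$ it follows from the mean value theorem and Hölder's inequality.

For $R\in\mathcal D_k$ define scalar coefficients
$$c_{R,\psi}=\langle J(\vec G_k(x_R)),\vec c_{R,\psi}\rangle .$$
They satisfy $|c_{R,\psi}|\le\|\vec c_{R,\psi}\|$. Let $g_k$ and $G_j^*$ be the associated scalar functions. If $\vec G_k(x)\ne0$, then (8) and (12) give
$$\|\vec G_k(x)\|-\|\vec G_{k-1}(x)\|\le\langle J(\vec G_k(x)),\vec g_k(x)\rangle\le g_k(x)+C\frac{e_k(x)^t}{\|\vec G_k(x)\|^{t-1}}.$$

Suppose $m=\|\vec G_j(x)\|>0$. Let $k_0\ge-1$ be the last index below $j$ with $\|\vec G_{k_0}(x)\|\le m/2$. Summing over $k_0<k\le j$ gives
$$m/2\le2G_j^*(x)+Cm^{1-t}\sum_{k\le j}e_k(x)^t.$$
It follows that
$$\|\vec G_j\|\lesssim G_j^*+\Big(\sum_{k\le j}A_k^t\Big)^{1/t}.$$
Proposition 12 controls the first term. For the second we need $H_t\lesssim\|f\|_M$. If $p\ge2$, this is Lemma 11. If $p<2$, Lemma 6 gives $H_p\lesssim H_\infty\le H_2$, and Lemma 11 applies again. This proves (11). ∎

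### 5.4 The weighted inequality

**Proposition 14.** *For $1\le p<\infty$ and all positive sequences $u,v$, we have $C(u,v)\approx T_{p/2}+D$. The constants do not depend on $u,v,f$.*

*Proof.* For $R\in\mathcal D_k$, extend $\psi_R$ to $\Omega$ by $\bar\psi_R(x,j)=\psi_R(x)1_{j\ge k}$. Put $\widehat{R^*}=R^*\times\{j\ge k\}$. Then $\nu(R)=\sum_\psi|\int\bar\psi_R\,d\mu|$, and $C(u,v)$ is the best constant in
$$\int\Big|\sum_{R,\psi}c_{R,\psi}\bar\psi_R\Big|^pd\mu\le C\sum_Ra_R^p\sigma(R).\tag{13}$$

*Necessity.* Use only $\psi^\circ$, with coefficients $\pm b_R^{1/2}$. Since $|\bar\psi^\circ_R|\ge1_{\widehat R}$, Khintchine's inequality and Lemma 8 give $T_{p/2}\lesssim C(u,v)$. In particular, all boxes have finite measure when $C(u,v)<\infty$.

Let $p>1$ and fix $P$. For finitely many $R$ with $R^*\subseteq P^*$, take $c_{R,\psi}=\pm b_R$, with the sign of $\int\bar\psi_R\,d\mu$. The resulting function is supported in $\widehat{P^*}$. Hölder's inequality and (13) give
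$$\sum_Rb_R\nu(R)\lesssim\mu(P^*)^{1/p'}C(u,v)^{1/p}\Big(\sum_Rb_R^p\sigma(R)\Big)^{1/p}.$$
Optimizing over $b$ gives $D\lesssim C(u,v)$.

*Sufficiency.* For $p=1$, use the triangle inequality and $\mu(R^*)\lesssim T_{1/2}\,\sigma(R)$.

Let $p>1$. We may assume that the coefficients are supported in one grid $\mathcal G$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the boxes $\widehat{R^*}$ with $R\in\mathcal G\cap\mathcal D_n$, together with all Borel subsets of $\mathbb R^d\times\{j<n\}$. These $\sigma$-algebras increase, and the atoms of $\mathcal F_0$ have finite measure. Let $\mathbb E_n$ be conditional expectation on $\mathcal F_n$ with respect to $\mu$. Put
$$\gamma_k=\sum_{R\in\mathcal D_k,\,\psi}c_{R,\psi}\bar\psi_R,\qquad\beta_k=\sum_{Q\in\mathcal D_k}A_Q1_{\widehat Q}.$$
For $m\ge0$,
$$|\gamma_k-\mathbb E_{k+m}\gamma_k|\lesssim2^{-m}\beta_k.\tag{14}$$
Indeed, the left side vanishes where $j<k+m$. On a box of level $k+m$ inside $\widehat{R^*}$, with $R\in\mathcal G\cap\mathcal D_k$, the oscillation of $\gamma_k$ is $O(2^{-m}a_R)$.

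Now decompose
$$\sum_k\gamma_k=\sum_k\mathbb E_k\gamma_k+\sum_{m\ge0}\sum_k(\mathbb E_{k+m+1}-\mathbb E_{k+m})\gamma_k.\tag{15}$$
For each $m$, the inner sum is a sum of martingale differences. Burkholder's inequality [Bu] bounds its $L^p(\mu)$ norm by a constant, depending only on $p$, times the norm of its square function. By (14) and Lemma 8, this is at most
$$C2^{-m}\Big\|\Big(\sum_QA_Q^21_{\widehat Q}\Big)^{1/2}\Big\|_{L^p(\mu)}\lesssim2^{-m}T_{p/2}^{1/p}\Big(\sum_Ra_R^p\sigma(R)\Big)^{1/p}.$$
Here we used that $\sigma$ is constant on each level. These bounds are summable in $m$.

For the first sum in (15), take $h\ge0$ with $\|h\|_{L^{p'}(\mu)}=1$. Hölder's inequality gives
$$\int h\Big|\sum_k\mathbb E_k\gamma_k\Big|d\mu\le\sum_{R\in\mathcal G}a_R\nu(R)\langle h\rangle_{\widehat{R^*}}
\le\Big(\sum_Ra_R^p\sigma(R)\Big)^{1/p}\Big(\sum_{R\in\mathcal G}\nu(R)^{p'}\sigma(R)^{1-p'}\langle h\rangle_{\widehat{R^*}}^{p'}\Big)^{1/p'}.$$
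By (F4), the last factor is $\lesssim D^{1/p}$. This proves (13). ∎

### 5.5 Proof of Theorem 1 for $s=0$

We claim that, for all $1\le p,q\le\infty$,
$$\Pi'_{p,q}\lesssim N^0_{p,q}(f)\lesssim\|f\|_{M(B^0_{p,q})}.\tag{16}$$
Applying (16) to $(p,q)$ and $(p',q')$ proves the theorem, in view of (1), (7) and Lemmas 5 and 10.

For $p<\infty$, Lemma 7 and Proposition 14 give $\Lambda\approx N^0_{p,q}(f)^p$. So (16) is Lemma 13.

Let $p=\infty$ and put $\beta_j=\|f_j\|_\infty$. The discrete weighted Hardy inequality (see [Mu]) states that
$$\Big\|\Big(\beta_j\sum_{k\le j}x_k\Big)_j\Big\|_{\ell^q}\lesssim\sup_n\,(1+n)^{1/q'}\|(\beta_j)_{j\ge n}\|_{\ell^q}\ \|x\|_{\ell^q}.$$
This gives the first inequality in (16).

For the second, (7) and Proposition 12 give $\Pi_{\infty,q}\lesssim\|f\|_M$. Taking $g=1$ yields $\|\beta\|_{\ell^q}\lesssim\|f\|_M$. This settles $q=1$, and it handles bounded $n$ for every $q$.

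Let $q>1$ and let $n$ be large. For $n\le j<2n$ choose $z_j$ with $|f_j(z_j)|\ge\beta_j/2$. Following the Coifman–Rochberg construction of BMO functions [CR], put
$$W(x)=1+\frac1n\sum_{n\le j<2n}(2^{-n}+|x-z_j|)^{-1/2},\qquad g=\log W\ge0 .$$
On any ball, the average of each summand is at most a dimensional constant times its infimum. The same is therefore true of $W$, and Jensen's inequality gives $\|g\|_{BMO}\lesssim1$. The averages of $g$ over unit balls are uniformly bounded, and $g$ is $2^n$-Lipschitz. Hence $\|\Delta_kg\|_\infty\lesssim\min(1,2^{n-k})$.

It follows that $\|g\|_B\lesssim n^{1/q}$ and, for $n\le j<2n$,
$$S_jg(z_j)\ge g(z_j)-C\ge\tfrac n2\log2-\log n-C\gtrsim n .$$
Therefore $\|(\beta_j)_{n\le j<2n}\|_{\ell^q}\lesssim n^{-1/q'}\|f\|_M$. Summing over the blocks $[2^ln,2^{l+1}n)$ proves (16). ∎

## 6. Proofs of Corollary 3 and Theorem 4

**Proof of Corollary 3.** (a) Here
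$$T(u,v)=\sup_ku_k^{-1}z_k,\qquad z_k=\sup_{R\in\mathcal D_k}\sum_jv_jm_j(R).$$
The infimum over $u$ is $\|z\|_{(q/p)'}$. Take the supremum over $v$ and use duality.

(b) The functional $[\![\cdot]\!]^q$ is subadditive when $q\le\min(1,p)$. So $H_1$ can be computed on step sequences supported on one level $k$. With $\lambda_R$ proportional to $a_R^p$, this gives the stated expression for $H_1^p$. Now use (5), together with Lemma 6 if $p<1$.

(c) The three conditions say that $T_{p'/2}$ is finite for the exponent $p'$, and that $T_{p/2}$ and $D$ are finite for the exponent $p$. They are necessary by Theorem 1.

Conversely, the last two give $\Pi_{p,p}<\infty$, by (7) and (16). The first condition and the classical Carleson embedding theorem give $\sum_j\|f_jS_jh\|_{p'}^{p'}\lesssim\|h\|_{p'}^{p'}$. Since $B^0_{p',p'}\subset L^{p'}$ for $1<p'\le2$, we get $\Pi_{p',p'}<\infty$. Apply Lemma 10. ∎

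**Proof of Theorem 4.** We may assume that $\Gamma=(\Gamma_{ml})_{m,l=1}^n$ is nonzero. Take $\chi\in\mathcal S$ with $\chi\ge1_{[0,1]^d}$ and spectrum in the unit ball. Put $z_l=(l,0,\dots,0)$ and $\chi_l=\chi(2^l(\cdot-z_l))$, so that $\sum_l\chi_l\lesssim1$. For an integer $J\ge n+3$ define
$$F_m=\sum_l\Gamma_{ml}^{1/p}2^{ls}\chi_l,\qquad f=\sum_m2^{-(J+m)s}\exp\big(i\tfrac78\,2^{J+m}x_1\big)F_m .$$
The $m$-th term has spectrum in $\{\frac342^{J+m}\le|\xi|\le2^{J+m}\}$. Thus $2^{(J+m)s}|f_{J+m}|=F_m$, and all other $f_j$ vanish. Choose $J$ so large that $\|f\|_\infty^p\le\max\Gamma_{ml}$. By Proposition 9, it suffices to show $H_1^p\approx\|\Gamma\|_{\ell^\theta\to\ell^\theta}$, where $\theta=q/p$.

For the lower bound, take $\tau_l\ge0$ and $a_l=2^{l(d/p-s)}\tau_l^{1/p}1_{R_l}$, where $R_l=z_l+2^{-l}[0,1)^d$. Then $[\![a_l]\!]^p=\|\tau\|_\theta$. The cubes $R_l$ are disjoint, so $\|F_m\sum_la_l\|_p^p\ge(\Gamma\tau)_m$.

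For the upper bound, put $\omega_l=\chi_l^{\min(1,p)}$. Then $\|\omega_l\|_\infty\lesssim1$ and $\|\omega_l\|_1\lesssim2^{-ld}$. By subadditivity if $p\le1$, and by Hölder's inequality if $p>1$,
$$F_m^p\lesssim\sum_l\Gamma_{ml}2^{lsp}\omega_l.\tag{17}$$
For any step sequence it follows that
$$\Big\|F_m\sum_ka_k\Big\|_p^p\lesssim(\Gamma\tau)_m,\qquad\tau_l=2^{lsp}\int\Big(\sum_ka_k\Big)^p\omega_l .$$
Using $\|a_k\|_\infty\le2^{kd/p}\|a_k\|_p$, we have
$$2^{ls}\|a_k\|_{L^p(\omega_l)}\lesssim\min\big(2^{(l-k)s},2^{(k-l)(d/p-s)}\big)\,2^{ks}\|a_k\|_p.$$
The minimum decays geometrically in $|k-l|$, because $0<s<d/p$. Hence $\|\tau\|_\theta\lesssim[\![a_k]\!]^p$, which proves the upper bound.

(a) For $q\ge p$, a column of $n$ ones gives $\|f\|_M\approx n^{1/q}$, and a row of $n$ ones gives $\|f\|_M\approx n^{1/p-1/q}$. The first exponent decreases strictly with $q$, and the second increases strictly. An inclusion between two of the multiplier spaces would be continuous by the closed graph theorem, so none exists.

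(b) Take the row of $n$ ones. Then $\|f\|_\infty\le1$, and (17) gives, uniformly in $n$,
$$[\![f_j1_E]\!]^p\lesssim\sum_l2^{lsp}\min(|E|,2^{-ld})\lesssim|E|^{1-sp/d}\lesssim\operatorname{cap}E .$$
The last step is the Sobolev embedding $B^s_{p,\infty}\subset L^{r,\infty}$, where $1/r=1/p-s/d$. On the other hand, $\|f\|_M\approx n^{1/p-1/q}\to\infty$. ∎
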